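\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\qc}{Q}
\DeclareMathOperator*{\colim}{colim}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cH{\mathcal H}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\CC{\mathbb C}\def\ot{\otimes}\def\oo{\infty}\def\Id{\mathrm{id}}

\begin{document}

\title[Morita equivalence from ordinary descent]{Morita equivalence for convolution categories\\ from ordinary descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
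Ben-Zvi, Francis and Nadler showed that the convolution category $\qc(X\times_Y X)$ of a flat or proper cover $\pi:X\to Y$ of perfect stacks (smooth, in the proper case) is Morita equivalent to $\qc(Y)$. We give a short proof that uses no Barr--Beck argument, sheaves of categories, ind-coherent sheaves or Ext estimates. The main point is that ordinary descent for quasicoherent sheaves already implies Morita equivalence when $\pi_*\cO_X$ is countably presented. Flat covers are understood to be of finite presentation, and we show that the theorem is false if no finiteness is imposed.
\end{abstract}

\maketitle

\section{Introduction}

A map of finite sets $X\to Y$ makes the space of functions $\CC[X]$ into a projective $\CC[Y]$-module, whose endomorphisms are the block matrices $\CC[X\times_Y X]$. By Morita's theorem, $\CC[X]$ identifies the modules over these two algebras exactly when $\CC[Y]$ can be built from it by finite sums and summands. This happens when the map is onto.

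The same reasoning applies to quasicoherent sheaves on perfect stacks, once cones are allowed among the building operations. The only issue is to build the unit in \emph{finitely many} steps. Descent builds it as an infinite limit, and we will see that compactness and countability force a finite stage to suffice.

\subsection{Statements of results}

We use the language of \cite{BFN}. A derived stack $X$ is \emph{perfect} if its diagonal is affine and the stable $\oo$-category $\qc(X)$ of quasicoherent sheaves is compactly generated, with compact objects the perfect (equivalently, dualizable) complexes. For an algebra $\cA$ in stable presentable $\oo$-categories, $\Mod(\cA)$ denotes its $\oo$-category of stable presentable modules. The following facts set up the problem. They hold for every morphism, whether or not it is a cover.

\begin{theorem}[{\cite[Sections 3 and 4]{BFN}}]\label{background}
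Let $\pi:X\to Y$ be a morphism of perfect stacks.
\begin{enumerate}
\item The functor $\pi_*$ preserves colimits and satisfies base change and the projection formula. For $U\to Y$ with $U$ affine, $X_U=X\times_Y U$ is perfect.
\item The pairing $\pi_*(-\ot-)$ makes $\qc(X)$ a self-dual $\qc(Y)$-module, and integral transforms identify the convolution algebra $\qc(X\times_Y X)$ with $\End_{\qc(Y)}(\qc(X))$.
\end{enumerate}
\end{theorem}

Our goal is a simple proof of the main theorem of \cite{appendix}.

\begin{theorem}[Ben-Zvi--Francis--Nadler]\label{main}
Let $\pi:X\to Y$ be a morphism of perfect stacks. Suppose that
\begin{enumerate}
\item $\pi$ is faithfully flat, or
\item $X$ and $Y$ are smooth, and $\pi$ is proper and surjective.
\end{enumerate}
Then the following functor is an equivalence:
$$
\Phi=\qc(X)\ot_{\qc(Y)}(-):\Mod(\qc(Y))\longrightarrow\Mod(\qc(X\times_Y X)).
$$
\end{theorem}

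\begin{remark}[Conventions]\label{conventions}
Three conventions are left implicit in \cite{appendix}, and we fix them as follows.

Faithfully flat means fppf: each $X_U$ is an Artin stack that is flat, surjective and locally of finite presentation over $U$. This is the topology in which the descent for sheaves of categories used in \cite{appendix} is established \cite[Section 1.5]{1affine}. With no finiteness condition the theorem is false (Corollary~\ref{sharp}).

In (1), $Y$ is geometric, in the weak sense that it has a faithfully flat cover by an affine. This cover need not be of finite presentation. The condition is part of Lurie's definition of a perfect stack \cite[Section 9.4.4]{SAG}, and it holds for every perfect Artin stack.\footnote{A perfect Artin stack is quasi-compact. Indeed, the structure sheaves of the reduced complements of its quasi-compact opens have colimit zero, so $1=0$ in one of them by compactness of $\cO$.} In particular it holds for the algebraic stacks in the 1-affineness theorem on which \cite{appendix} relies. For a functor $Y$ with no atlas at all, we obtain (1) only under the countability hypothesis of Theorem~\ref{criterion}(2).

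In (2), smooth means smooth over a field, of any characteristic.
\end{remark}

Put $A=\pi_*\cO_X$, and form the fiber sequence
$$
I\xrightarrow{\ \xi\ }\cO_Y\longrightarrow A.
$$
We write $A^n$, $I^n$ and $\xi^n:I^n\to\cO_Y$ for tensor powers, and call $\xi$ \emph{nilpotent} if some $\xi^n$ is null. In the terminology of Mathew \cite{Mathew}, this says that $A$ is \emph{descendable}. A sheaf is \emph{countably presented} if it is a retract of a sequential colimit of perfect complexes. The map $\pi$ \emph{satisfies descent} if $\qc(Y)\simeq\Tot\qc(X_\bullet)$ via pullback to its \v Cech nerve $X_\bullet$. The following criterion involves neither flatness nor atlases.

\begin{theorem}\label{criterion}
Let $\pi:X\to Y$ be any morphism of perfect stacks.
\begin{enumerate}
\item $\Phi$ is an equivalence if and only if $\xi$ is nilpotent.
\item If $\pi$ satisfies descent and $A$ is countably presented, then $\xi$ is nilpotent.
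\end{enumerate}
\end{theorem}

The flat case of Theorem~\ref{main} follows by faithfully flat descent for modules. In the proper case $I$ is perfect, and nilpotence can be checked at points.

Let us compare this with earlier work. The proof in \cite{appendix} first applies the Barr--Beck theorem to reduce to the conservativity of $\Phi$. It then uses Gaitsgory's 1-affineness theorem \cite{1affine} in the flat case. In the proper case it uses descent for ind-coherent sheaves \cite{preygel,indcoh} and a second monadicity argument.

The shortest route we know through the later literature deduces conservativity from Mathew's descent theorem for linear categories \cite[Proposition 3.45]{Mathew}, and then quotes a descendability theorem. For fppf covers of classical stacks this is due to Hall \cite[Theorem 7.1]{Hall}, who bounds the cohomology of sheaf Homs that need not be quasicoherent. For derived perfect stacks whose atlas is Noetherian of finite dimension, or of small cardinality, it is due to Jiang \cite{Jiang}, who bounds injective dimensions in a functor category. Proper covers are treated by Hall, Lamarche, Lank and Peng \cite[Theorem D]{HLLP}, extending work of Bhatt and Scholze \cite{BS}.

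We use none of these results. The categorical descent is replaced by one adjunction (Proposition~\ref{morita}). The homological bounds are replaced by the summation of a series (Proposition~\ref{series}), which is the main simplification. It gives no explicit exponent of nilpotence, but Morita equivalence does not need one.

\subsection{An application}

The necessity of nilpotence plays no role in the proof of Theorem~\ref{main}. We include it because it shows that flatness alone is not enough.

\begin{cor}\label{sharp}
There is a flat surjection of affine schemes, not of finite presentation, for which $\Phi$ is not an equivalence.
\end{cor}

\begin{proof}
Zelich \cite[Theorem 1.1]{Zelich} and Aoki \cite[Theorem D]{Aoki} construct faithfully flat maps of commutative rings for which $\xi^n\neq0$ for all $n$. Apply Theorem~\ref{criterion}(1).
\end{proof}

\subsection{Acknowledgements}

Several ideas below are borrowed. The use of nilpotence to control module categories is Mathew's, and Theorem~\ref{criterion}(1) is a Morita-theoretic form of the known relation between descendability and categorical descent; compare \cite{Mathew} and \cite[Section 5]{Aoki2}. The summation argument adapts Emmanouil's criterion for towers of abelian groups \cite{Emmanouil}, \cite[Tag 091C]{stacks}. The step after it is the standard vanishing of a composite of two phantom maps \cite{CS}; for countability arguments of this kind in descent, see \cite[Proposition 3.31]{Mathew} and \cite[Section 6]{Clausen}. Bousfield \cite{Bousfield} related convergence to nilpotence for countable ring spectra. The proper case follows the usual proof of the tensor nilpotence theorem of Hopkins, Neeman and Thomason \cite{Thomason}.

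\section{Morita equivalence via nilpotence}

Fix a morphism $\pi:X\to Y$ of perfect stacks. We write $\Hom$ for mapping spectra, and call a full stable subcategory \emph{thick} if it is closed under retracts. Two observations will be used repeatedly.

\begin{enumerate}
\item[(a)] \emph{The map $\pi^*\xi$ is null.} Indeed, the counit is a retraction of $\pi^*\cO_Y\to\pi^*A$.
\item[(b)] \emph{If $\xi$ is nilpotent, then $\cO_Y$ lies in the thick subcategory generated by the $A^m$ with $m\geq1$.} Indeed, if $\xi^n$ is null, then $\cO_Y$ is a retract of its cofiber. This cofiber is a successive extension of the sheaves $I^j\ot A$ for $0\leq j<n$, and $I^j\ot A$ is built from $A,\dots,A^{j+1}$ by taking fibers.
\end{enumerate}

\begin{prop}\label{morita}
If $\xi$ is nilpotent, then $\Phi$ is an equivalence.
\end{prop}

\begin{proof}
Write $\cC=\qc(Y)$, $\cM=\qc(X)$ and $\cH=\End_\cC(\cM)$. Since $\cM$ is dualizable, $\Phi\simeq\Fun_\cC(\cM^\vee,-)$ has the left adjoint $\cM^\vee\ot_\cH(-)$. The unit of this adjunction is invertible, being induced by the bimodule equivalence $\cH\simeq\cM\ot_\cC\cM^\vee$. By the triangle identity, $\Phi$ inverts the counit. So it suffices to show that a map of $\cC$-modules $f:\cN\to\cN'$ is an equivalence whenever $\Phi(f)$ is.

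By Theorem~\ref{background}(1), the adjunction $(\pi^*,\pi_*)$ is $\cC$-linear. Tensoring it with $\cN$ gives an adjunction
$$
\pi^*:\cN\rightleftarrows\Phi(\cN):\pi_*,\qquad \pi_*\pi^*\simeq A\ot(-),
$$
natural in $\cN$. For $M,N\in\cN$ and $F\in\cC$, consider the map
$$
\Hom(M,F\ot N)\longrightarrow\Hom(fM,F\ot fN).
$$
When $F=A^m$ with $m\geq1$, adjunction identifies this with the map induced by $\Phi(f)$ on $\Hom(\pi^*M,\pi^*(A^{m-1}\ot N))$, so it is an equivalence. By (b), it is an equivalence for $F=\cO_Y$. Thus $f$ is fully faithful.

The essential image of $f$ is therefore thick. It contains the image of $\pi_*$, since $\pi_*\Phi(f)\simeq f\pi_*$. Hence it contains $A^m\ot N'$ for all $N'\in\cN'$ and $m\geq1$, and by (b) it contains $N'$.
\end{proof}

\begin{prop}\label{descent}
If $\pi$ satisfies descent and $A$ is countably presented, then $\xi$ is nilpotent.
\end{prop}

\begin{proof}
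For $G\in\qc(Y)$, consider the tower $\cdots\to I^2\ot G\to I\ot G\to G$ defined by $\xi$. By (a), its transition maps become null on each term $X_m$ of the \v Cech nerve. So for every $F\in\qc(Y)$, descent gives
$$
\lim_n\Hom(F,I^n\ot G)\simeq\Tot\,\lim_n\Hom\bigl(F|_{X_\bullet},(I^n\ot G)|_{X_\bullet}\bigr)\simeq0.
$$
Thus $\lim_n(I^n\ot G)\simeq0$. Since $I$ is countably presented along with $A$, Proposition~\ref{series} below applies.
\end{proof}

The next two propositions, together with Proposition~\ref{morita}, prove Theorem~\ref{main}.

\subsection{Flat covers of perfect stacks}

\begin{prop}\label{flat}
If $\pi$ is faithfully flat, as in Remark~\ref{conventions}, then $\xi$ is nilpotent.
\end{prop}

\begin{proof}
Quasicoherent sheaves satisfy descent for the fpqc topology \cite[Corollary D.6.3.3]{SAG}. By Proposition~\ref{descent}, we need only show that $A$ is countably presented, or equivalently $\aleph_1$-compact (see Section~\ref{towers}).

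Choose a faithfully flat cover $U=\Spec R\to Y$. Its \v Cech nerve $U_\bullet$ consists of affines, and
$$
\Hom(A,G)\simeq\Tot\Hom(A|_{U_\bullet},G|_{U_\bullet}).
$$
Countable limits of spectra commute with $\aleph_1$-filtered colimits. So it suffices to show that the $R$-module $A|_U\simeq\Gamma(X_U,\cO)$ is countably presented.

Suppose first that $\pi$ is affine. Then $A|_U$ is flat, and its $\pi_0$ is a finitely presented $\pi_0R$-algebra, hence a countably presented flat $\pi_0R$-module. By Lazard's theorem \cite{Lazard}, such a module is the colimit of a sequence of finite free modules. Lift the sequence to $R$, together with its maps to $A|_U$. The induced map from the colimit to $A|_U$ is a map of flat modules that is bijective on $\pi_0$, hence an equivalence. This proves the proposition for affine $\pi$.

In general, choose a smooth surjection $q:V\to X_U$ with $V$ affine. The case just proved applies to $q$. By (b), $\Gamma(X_U,\cO)$ lies in the thick subcategory generated by the modules
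$$
\Gamma\bigl(X_U,(q_*\cO_V)^m\bigr)\simeq\Gamma(V\times_{X_U}\cdots\times_{X_U}V,\cO),\qquad m\geq1.
$$
These fiber products are affine and fppf over $U$, so the modules are countably presented by the previous paragraph.
\end{proof}

\subsection{Proper covers of smooth perfect stacks}

\begin{prop}\label{proper}
If $X$ and $Y$ are smooth and $\pi$ is proper and surjective, then $\xi$ is nilpotent.
\end{prop}

\begin{proof}
Let $U=\Spec R\to Y$ be any smooth chart. The $R$-modules $H^i(X_U,\cO)$ are finitely generated, because higher direct images of coherent sheaves under proper maps are coherent (see \cite{Olsson} for stacks). Only finitely many are nonzero.\footnote{If $\pi$ is not representable, use the equivalence $\bigoplus_{i\geq0}\cO[i]\simeq\prod_{i\geq0}\cO[i]$, which holds on every affine and hence on $X_U$. Since $\cO_{X_U}$ is compact, it gives $\bigoplus_iH^i(X_U,\cO)=\prod_iH^i(X_U,\cO)$.} Since $R$ is regular, $A|_U$ is perfect. Hence $I$ is perfect, and we can form
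$$
L=\colim\bigl(\cO_Y\xrightarrow{\ \xi^\vee\ }I^\vee\xrightarrow{\ \xi^\vee\ot\Id\ }(I^\vee)^2\longrightarrow\cdots\bigr).
$$
It suffices to show that $L\simeq0$. For then some map $\cO_Y\to(I^\vee)^n$ is null by compactness of $\cO_Y$, and its dual is $\xi^n$.

Every point $\mathfrak p$ of $U$ lifts to $X$ after a field extension, so $L|_U\ot_Rk(\mathfrak p)\simeq0$ by (a). Suppose $L|_U\not\simeq0$, and choose an ideal $\mathfrak p$ maximal among those with $L|_U\ot_RR/\mathfrak p\not\simeq0$. It is prime, since $R/\mathfrak p$ has a finite filtration with quotients $R/\mathfrak q$ for primes $\mathfrak q\supseteq\mathfrak p$. By maximality, every $a\notin\mathfrak p$ acts invertibly on $L|_U\ot_RR/\mathfrak p$. This module therefore equals $L|_U\ot_Rk(\mathfrak p)\simeq0$, a contradiction.
\end{proof}

\subsection{Necessity of nilpotence}

It remains to prove the converse in Theorem~\ref{criterion}(1), which is used only for Corollary~\ref{sharp}.

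\begin{prop}
If $\Phi$ is an equivalence, then $\xi$ is nilpotent.
\end{prop}

\begin{proof}
Consider the sheaves $F$ such that $\xi^n\ot\Id_F$ is null for some $n$. They form a thick subcategory. Indeed, let $F'\to F\to F''$ be a fiber sequence whose outer terms have exponents $n'$ and $n''$. Then $\xi^{n''}\ot\Id_F$ factors through $F'$, so $F$ has exponent $n'+n''$. By (a) and the projection formula, this subcategory contains the image of $\pi_*$.

In the notation of Proposition~\ref{morita}, the counit $\cM^\vee\ot_\cH\cM\to\cC$ is an equivalence. So $\cC$ is the colimit of the bar construction $\cB_n=\cM^\vee\ot\cH^{\ot n}\ot\cM$. Each structure functor $u_n:\cB_n\to\cC$ factors through the pairing $u_0=\pi_*(-\ot-)$, hence through $\pi_*$. A colimit of presentable $\oo$-categories is the limit along the right adjoints \cite[Section 5.5.3]{HTT}. Writing $u_n^R$ for the right adjoint of $u_n$ and computing mapping spectra in this limit, we obtain
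$$
\cO_Y\simeq\colim_{[n]\in\Delta^{\rm op}}u_nu_n^R(\cO_Y).
$$
By compactness, $\cO_Y$ is a retract of a finite skeleton of this realization. It therefore lies in the thick subcategory above.
\end{proof}

\section{Towers and compact objects}\label{towers}

This section proves the general fact used in Proposition~\ref{descent}. Let $\cC$ be a compactly generated stable symmetric monoidal $\oo$-category, whose tensor product preserves colimits in each variable and whose compact objects are the dualizable ones.

As before, an object is countably presented if it is a retract of a sequential colimit of compact objects. This is the same as being $\aleph_1$-compact, since a directed colimit is the $\aleph_1$-filtered colimit of its countable directed subcolimits, each of which has a cofinal sequence. Countably presented objects thus form a thick subcategory, closed under tensor products.

\begin{prop}\label{series}
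Let $\xi:I\to1$ be a map in $\cC$ with $I$ countably presented. If $\lim_n(I^n\ot G)\simeq0$ for every $G\in\cC$, then $\xi$ is nilpotent.
\end{prop}

\begin{proof}
Put $H(G)=\pi_0\Hom(1,G)$. This functor preserves products and direct sums.

The hypothesis says that $\Id-\mathrm{shift}$ is an automorphism of $\prod_n(I^n\ot G)$. So for any sequence $x_n\in H(I^n\ot G)$, $n\geq0$, there is a unique sequence $s_n\in H(I^n\ot G)$ with
$$
s_n=x_n+\xi s_{n+1}.
$$
Define $\sum_n\xi^nx_n$ to be $s_0\in H(G)$. By uniqueness, this sum is natural in $G$, and it equals $\xi^mx_m$ if $x_n=0$ for all $n\neq m$.

We claim that there is an $n$ such that $\xi^n:H(I^n\ot G)\to H(G)$ is zero for every $G$. If not, choose for each $n$ an object $G_n$ and a class $x_n\in H(I^n\ot G_n)$ with $\xi^nx_n\neq0$. Take $G=\bigoplus_nG_n$, and form
$$
\sum_n\xi^nx_n\in H(G)=\bigoplus_nH(G_n).
$$
By naturality for the projection $G\to G_m$, its $m$th component is $\xi^mx_m$. So every component is nonzero, which is impossible in a direct sum. This proves the claim.

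Fix such an $n$. Replacing $G$ by $P^\vee\ot G$ shows that every composite
\begin{equation}\tag{$*$}
P\longrightarrow I^n\ot G\xrightarrow{\ \xi^n\ot\Id\ }G
\end{equation}
is null when $P$ is compact, and hence when $P$ is a direct sum of compact objects.

Choose a sequence of compact objects $P_i$ and a map $r:\colim P_i\to I^{2n}$ admitting a section. There is a cofiber sequence
$$
\textstyle\bigoplus_iP_i\longrightarrow\colim P_i\longrightarrow\bigoplus_iP_i[1].
$$
By $(*)$ with $G=I^n$, the map $(\xi^n\ot\Id)\circ r:\colim P_i\to I^n$ vanishes on the first term, so it factors through the third. By $(*)$ with $G=1$, its composite with $\xi^n:I^n\to1$ is then null. Thus $\xi^{2n}\circ r$ is null, and so is $\xi^{2n}$.
\end{proof}

\end{document}
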